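\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\prism}{{\mathlarger{\mathbbl{\Delta}}}}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\EM}{\acute{E}M}
\DeclareMathOperator{\colim}{colim}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
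\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\title{Galois torsors, $(\varphi,\Gamma)$-modules and prismatic F-crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that prismatic F-crystals in $\OO_{\prism}[1/I_{\prism}]^{\wedge}_p$-modules over $\OO_K$ are equivalent both to Galois representations and to $(\varphi,\Gamma)$-modules. One successive approximation argument takes the place of almost purity, diamonds and products of prisms.
\end{abstract}

\maketitle

\section{Introduction}

Fontaine (\cite{Fon}) classified the $p$-adic Galois representations of a local field by $(\varphi,\Gamma)$-modules. Wu (\cite{Wu}) identified both categories with a category of crystals on the absolute prismatic site. The statement for Galois representations is also due to Bhatt and Scholze (\cite{BS2}).

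The difficulty is to produce, from a representation of $G_K$, a module over every prism $(A,I)$. By a lemma of Katz, this amounts to a local system on the characteristic $p$ ring $A[1/I]/p$. So what is needed is a natural $G_K$-torsor over that ring.

We write this torsor down directly. Every integral algebra $D$ over $A[1/I]/p$ has an untilt $D^{\sharp}$, which is a $K$-algebra, and the torsor is given by
\[
D\longmapsto \Hom_K(\overline{K},D^{\sharp}).
\]
Two things have to be checked. First, $D$ and $D^{\sharp}$ have the same idempotents, which is Hensel's lemma. Second, $\overline{K}$ maps to $D^{\sharp}$ as soon as all monic polynomials over $D$ have roots, which is successive approximation. Ordinary faithfully flat descent then leads to the following.

\begin{theorem}\label{main}
Let $K$ be a finite extension of $W(k)[1/p]$, where $k$ is a perfect field of characteristic $p$. The following categories are equivalent:
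\begin{enumerate}
\item prismatic F-crystals in $\OO_{\prism}[1/I_{\prism}]^{\wedge}_p$-modules over $(\OO_K)_{\prism}$;
\item continuous representations of $G_K$ on finite free $\ZZ_p$-modules;
\item $(\varphi,\Gamma)$-modules over $\mathbf{A}_K$.
\end{enumerate}
\end{theorem}

The functors are described in theorems \ref{galois} and \ref{phigamma}. Fontaine's equivalence of (2) and (3) is not assumed, and is recovered in corollary \ref{fontaine}.

The proof in \cite{Wu} covers the final object by means of quasisyntomic lifting, and forms the self-product of the cover as a prismatic envelope. It then shows that \'etale $\varphi$-modules are unchanged by completed perfection, and computes the perfected product with diamonds. This method is extended in \cite{MW} and \cite{Marks}. The shortest earlier proof we know of the equivalence of (1) and (2) is \cite[\S 3]{BS2}. It combines quasisyntomic descent, invariance under completed perfection, the tilting equivalence for \'etale covers of perfectoid rings (almost purity) and v-descent. The argument below needs none of these results. It uses basic facts about Witt vectors, untilts, Banach rings and fields of norms, together with Katz's lemma, and each is stated where it enters. Unlike \cite{BS2}, we do not treat general formal schemes.

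Several ideas are borrowed. The translation into local systems in characteristic $p$ follows \cite[\S 4]{Wu} and \cite[\S 3]{BS2}. Proposition \ref{roots} adapts to Banach rings the familiar proof that a perfectoid field with algebraically closed tilt is algebraically closed (\cite[proposition 3.8]{Sch}, \cite[\S 1.5]{Ked}). Absolutely integrally closed covers are familiar from Andr\'e's flatness lemma (\cite[theorem 7.14]{BS1}), although ours are taken in characteristic $p$, where their existence is obvious. Section \ref{last} follows Fontaine's method. The new step, as far as we know, is the construction of the torsor and its use in theorem \ref{galois}.

\subsection*{Convention}

Let $\CC$ be the completion of $\overline{K}$, and $K_{\infty}\subset\CC$ the completion of $K(\zeta_{p^{\infty}})$. We put
\[
G=G_K=\Gal(\overline{K}/K),\qquad H=\Gal(\overline{K}/K(\zeta_{p^{\infty}})),\qquad \Gamma=G/H.
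\]
The Frobenius of a $\delta$-ring is $\phi$. We write $D_{\perf}$ for the colimit perfection of an $\mathbb{F}_p$-algebra $D$, and $R^{\circ}$ for the ring of power bounded elements of a Tate ring $R$. The zero ring is allowed everywhere.

A ring is \emph{absolutely integrally closed} if every nonconstant monic polynomial over it has a root in it. Any ring has a faithfully flat integral extension with this property: freely adjoin a root of each such polynomial, and repeat countably many times.

\section{Prisms}

In this section we untilt integral algebras and prove the two facts announced above.

\subsection{Definitions and examples}

A prism will always mean an object of $(\OO_K)_{\prism}$, that is, a bounded prism $A=(A,I)$ with a map $\OO_K\to A/I$. Arrows are written in the direction of ring maps. We use the following standard facts.

\begin{enumerate}
\item[(a)] A bounded prism $(A,I)$ is $(p,I)$-adically complete, and $\phi(I)A$ is generated by a distinguished element $d$ (\cite[lemmas 3.6, 3.7]{BS1}).

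\item[(b)] The functor $W$ is right adjoint to the forgetful functor from $\delta$-rings to rings. The $p$-complete perfect $\delta$-rings are the rings $W(S)$ with $S$ a perfect $\mathbb{F}_p$-algebra. The distinguished elements of $W(S)$ are those of the form $[t]+pu$ with $u$ a unit (\cite[remark 2.7, corollary 2.31, lemma 2.33]{BS1}).

\item[(c)] Let $S$ be a perfect uniform complete Tate ring of characteristic $p$. Let $\xi=[t]+pu\in W(S^{\circ})$ be distinguished, with $t$ a topologically nilpotent unit of $S$. Then $R=(W(S^{\circ})/\xi)[1/p]$ is a perfectoid Tate ring with $R^{\circ}=W(S^{\circ})/\xi$ and tilt $R^{\flat}=S$ (\cite[theorem 3.6.5]{KL}). In particular $S=\lim_{x\mapsto x^p}R$ as multiplicative monoids, and $(W(S^{\circ}),(\xi))$ is a bounded prism (\cite[theorem 3.10]{BS1}).
\end{enumerate}

\begin{definition}
For a prism $A$, put $E_A=A[1/I]/p=(A/p)[1/d]$. A \emph{pair} $(A,D)$ consists of a prism $A$ and an integral $E_A$-algebra $D$. A morphism of pairs is a map of prisms $A\to A'$ together with a compatible ring map $D\to D'$.
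\end{definition}

Given a pair, let $D^+$ be the integral closure of $A$ in $D_{\perf}$. It is a perfect ring with $D^+[1/d]=D_{\perf}$. Its $d$-adic completion $\widehat{D}^+$ is perfect and $d$-torsion free, so
\[
\widehat{D}:=\widehat{D}^+[1/d]
\]
is a perfect complete Tate ring. It is uniform, because perfectness of $\widehat{D}^+$ gives $d\widehat{D}^{\circ}\subset\widehat{D}^+$. Since $\widehat{D}^+/d^n=D^+/d^n$, the map $D_{\perf}\to\widehat{D}$ has dense image, and the preimage of $\widehat{D}^+$ is $D^+$.

By (b), the map $A\to\widehat{D}^{\circ}$ lifts uniquely to a $\delta$-map $A\to W(\widehat{D}^{\circ})$. As $\phi$ is bijective on the target, $IW(\widehat{D}^{\circ})$ is generated by the distinguished element $\xi=\phi^{-1}(d)=[t]+pu$, where $t=d^{1/p}\in\widehat{D}$. By (c) we obtain a map of prisms and a perfectoid $K$-algebra,
\[
A\longrightarrow W(\widehat{D}^{\circ}),\qquad\qquad D^{\sharp}:=(W(\widehat{D}^{\circ})/\xi)[1/p].
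\]
Both are functorial in the pair, and $E_{W(\widehat{D}^{\circ})}=\widehat{D}=(D^{\sharp})^{\flat}$. Finally, put
\[
X(D)=\Hom_{K\text{-alg}}(\overline{K},D^{\sharp}),\qquad G(D)=C^0(\Spec D,G),
\]
where $C^0$ denotes continuous maps.

\begin{example}\label{ainf}
The group $G$ acts on the prism $\Ainf=(W(\OO_{\CC}^{\flat}),\ker\theta)$, and $E_{\Ainf}=\CC^{\flat}$ is an algebraically closed field.\footnote{We recall the classical argument. Let $P$ be monic of degree $N\geq1$ over $\OO_{\CC}^{\flat}=\lim\OO_{\CC}/p$, and let $Z_n\neq\emptyset$ be the set of roots in $\OO_{\CC}/p$ of its $n$-th component $P_n$. Each element of $Z_{n+N}$ is within $|p|^{1/N}$ of a root of a fixed monic lift of $P_{n+N}$. So the $N$-th power of Frobenius $Z_{n+N}\to Z_n$ has finite image, and $\lim Z_n\neq\emptyset$.}
For the pair $(\Ainf,\CC^{\flat})$ we have $D^{\sharp}=\CC$ and $X(D)=G$. Similarly, $\Gamma$ acts on the prism $A_{\infty}=(W(\OO_{K_{\infty}}^{\flat}),\ker\theta)$, and $E_{A_{\infty}}=K_{\infty}^{\flat}$.
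\end{example}

\subsection{Idempotents and roots}

\begin{lemma}\label{idem}
For any pair $(A,D)$, the maps $D\to\widehat{D}\xrightarrow{\sharp}D^{\sharp}$ are bijective on idempotents. Hence the spectra of these three rings have the same continuous maps to any profinite set.
\end{lemma}

\begin{proof}
The rings $D$, $D_{\perf}$ and $D^+$ have the same idempotents, as $D^+$ is integrally closed in $D_{\perf}$. By (a), $A$ is henselian along $d$. Since $D^+$ is integral over $A$, the map $D^+\to D^+/d$ is bijective on idempotents (\cite[tag 09XI]{Stacks}). The same holds for $\widehat{D}^+\to D^+/d$ by completeness.

Next, let $e\in\widehat{D}$ be idempotent. Choose $y\in D_{\perf}$ so close to $e$ that $y-e$ and $y^2-y$ lie in $\widehat{D}^+$. Then $y^2-y\in D^+$, so $y\in D^+$ and $e\in\widehat{D}^+$. This proves the assertion for $D\to\widehat{D}$.

The idempotents of the monoid $\widehat{D}=\lim_{x\mapsto x^p}D^{\sharp}$ are the constant sequences of idempotents, which proves the assertion for $\sharp$. Both bijections are multiplicative, so they identify the Boolean algebras of open and closed subsets of the spectra.
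\end{proof}

We recall two properties of a uniform Banach $K$-algebra $R$. Let $z$ run over the points of its Berkovich spectrum, and write $a(z)$ for the image of $a\in R$ in the completed residue field at $z$, which is a valued extension of $K$.

\begin{enumerate}
\item[(d)] An element $a$ is a unit if and only if $a(z)\neq0$ for all $z$. The spectral norm, which defines the topology and has unit ball $R^{\circ}$, is $\|a\|=\sup_z|a(z)|$ (\cite[corollary 1.2.4, theorem 1.3.1]{Ber}).
\end{enumerate}

The absolute value of $K$ extends uniquely to $\overline{K}$. So by (d), every $x\in X(D)$ extends continuously to $\CC\to D^{\sharp}$, and induces a map of prisms
\[
\tilde{x}:\Ainf\longrightarrow W(\widehat{D}^{\circ}).
\]

\begin{proposition}\label{roots}
If $(A,D)$ is a pair and $D$ is absolutely integrally closed, then $X(D)\neq\emptyset$.
\end{proposition}

\begin{proof}
Put $R=D^{\sharp}$. We only need two properties of $R$.

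First, $R^{\circ}/p=\widehat{D}^{\circ}/t$ is absolutely integrally closed. Indeed, by density a monic polynomial over it lifts to a monic polynomial over $D_{\perf}$ whose coefficients are power bounded in $\widehat{D}$. The lift has a root, because $D_{\perf}$ is a quotient of $D$, and any root is power bounded.

Second, call $r$ \emph{admissible} if $r\in|p|^{\ZZ[1/p]}$. For such $r$ there is $c\in R$ with $|c(z)|=r$ for all $z$. Indeed, $t^{\sharp}$ is $p$ times a unit of $R^{\circ}$, so $c=(t^{\nu})^{\sharp}$ works for $r=|p|^{\nu}$.

By Zorn's lemma, it suffices to prove the following: if $K\subset L\subset\overline{K}$ is a field with a $K$-algebra map $L\to R$, then every monic irreducible $P\in L[Y]$ has a root in $R$. Let $\alpha_1,\dots,\alpha_N\in\overline{K}$ be the roots of $P$. For each $z$, fix an $L$-embedding of $\overline{K}$ into an algebraic closure of the residue field at $z$. It is isometric. Call $a\in R$ an \emph{$r$-approximation} if
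\[
\min_i|a(z)-\alpha_i|\leq r\qquad\text{for all }z.
\]
For $r>0$, let $m(r)\geq 1$ be the number of roots at distance at most $r$ from a given root. Let $s(r)\in(r,\infty]$ be the distance from that root to the set of remaining roots. Neither depends on the given root, since $\Gal(\overline{K}/L)$ permutes the roots transitively and isometrically. Put
\[
\lambda(r)=\max(|p|,\,r/s(r))<1.
\]

\medskip
\noindent\emph{Claim. If $r$ is admissible and $a$ is an $r$-approximation, then there is an $r\lambda(r)^{1/N}$-approximation $a'$ with $\|a'-a\|\leq r$.}
\medskip

Write $m,s,\lambda$ for the values at $r$, and choose $c$ as above. Fix $z$ and put $\beta_i=(\alpha_i-a(z))/c(z)$. After renumbering, $|\beta_i|\leq1$ for $i\leq m$ and $|\beta_i|\geq s/r$ for $i>m$. At $z$, the polynomial $P(a+cY)$ is a nonzero multiple of
\[
\prod_{i\leq m}(Y-\beta_i)\prod_{i>m}(1-Y/\beta_i).
\]
The coefficients of this product have absolute value at most $1$ in degrees below $m$, exactly $1$ in degree $m$, and at most $r/s$ in degrees above $m$.

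As $m$ is independent of $z$, (d) shows that the coefficient $b$ of $Y^m$ in $P(a+cY)$ is a unit of $R$. It also shows that $Q=b^{-1}P(a+cY)$ lies in $R^{\circ}[Y]$, with coefficients of norm at most $r/s$ in degrees above $m$. The part of $Q$ of degree at most $m$ is monic, so it has a root $y\in R^{\circ}$ modulo $p$. Then at every $z$,
\[
\prod_{i\leq m}|y(z)-\beta_i|=|Q(y)(z)|\leq\lambda.
\]
Some factor is therefore at most $\lambda^{1/m}\leq\lambda^{1/N}$, and $a'=a+cy$ proves the claim.

The element $0$ is an $r$-approximation for large $r$. Let $r_0$ be the infimum of all $r$ for which an $r$-approximation exists, and suppose $r_0>0$. The function $s$ is constant on $[r_0,s(r_0))$. So as $r$ decreases to $r_0$ through admissible values, $r\lambda(r)^{1/N}$ tends to $r_0\lambda(r_0)^{1/N}<r_0$. By the claim, this contradicts the definition of $r_0$. Thus $r_0=0$.

For all small $r$ we have $\lambda(r)=|p|$. Fix such an admissible $r$, and an admissible $\eta$ with $|p|^{1/N}\leq\eta<1$. The claim gives $r\eta^n$-approximations $a_n$ with $\|a_{n+1}-a_n\|\leq r\eta^n$. Their limit $a$ satisfies $P(a)(z)=0$ for all $z$, so $P(a)=0$.
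\end{proof}

\begin{corollary}\label{torsor}
The group $G(D)$ acts on $X(D)$ on the right, functorially in the pair $(A,D)$, with a constant $g\in G$ acting by $x\mapsto x\circ g$. The action is simply transitive whenever $X(D)\neq\emptyset$. For every prism $A$ there is a faithfully flat integral $E_A$-algebra $D$ with $X(D)\neq\emptyset$.
\end{corollary}

\begin{proof}
By Galois theory, $\Spec\overline{K}\to\Spec K$ is a $G$-torsor. Hence $C^0(\Spec D^{\sharp},G)$ acts on $X(D)$, simply transitively if $X(D)\neq\emptyset$. This group is $G(D)$ by lemma \ref{idem}. The last assertion follows from proposition \ref{roots}.
\end{proof}

\section{\'Etale $\varphi$-modules}

In this section we replace \'etale $\varphi$-modules by local systems, and recall how local systems descend.

\begin{definition}
For a ring $\Lambda$ with an endomorphism $\phi$, let $\EM(\Lambda)$ be the category of \emph{\'etale $\varphi$-modules}: finite projective $\Lambda$-modules $M$ with an isomorphism $F:\phi^*M\to M$. For a ring $E$, let $\Loc(E)$ be the category of \emph{local systems} on $\Spec E$: compatible systems, indexed by $n$, of \'etale sheaves of $\ZZ/p^n$-modules that are locally free of finite rank.
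\end{definition}

We write $\underline{T}$ for the constant local system with fibre $T$. Maps $\underline{T}\to\underline{T}'$ over $E$ are continuous maps $\Spec E\to\Hom(T,T')$. Katz's lemma is the following statement.

\begin{enumerate}
\item[(e)] For a perfect $\mathbb{F}_p$-algebra $S$, taking the \'etale sheaf of $F$-invariants is an equivalence from $\EM(W(S)/p^n)$ to finite locally free \'etale sheaves of $\ZZ/p^n$-modules on $\Spec S$, compatible with base change (\cite[proposition 4.1.1]{Katz}, \cite[proposition 3.2.7]{KL}).
\end{enumerate}

\begin{lemma}\label{katz}
For a $p$-adically complete $\delta$-ring $\Lambda$, there is an equivalence $\EM(\Lambda)\cong\Loc(\Lambda/p)$, natural in $\Lambda$.
\end{lemma}

\begin{proof}
Put $S=(\Lambda/p)_{\perf}$. By (b), $\colim_{\phi}\Lambda/p^n=W(S)/p^n$. \'Etale $\varphi$-modules are finitely presented data, so $\EM(W(S)/p^n)$ is the colimit of the categories $\EM(\Lambda/p^n)$ along $\phi^*$. But $F$ is an isomorphism from $\phi^*$ to the identity functor, so $\EM(\Lambda/p^n)\cong\EM(W(S)/p^n)$. Now apply (e), use that $\Lambda/p$ and $S$ have the same \'etale site, and take the limit over $n$ (\cite[tag 0D4B]{Stacks}).
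\end{proof}

Call a class $\UU$ of integral $E$-algebras \emph{covering} if it contains a faithfully flat $E$-algebra, and contains every integral $E$-algebra that receives a map from a member of $\UU$. Taking tensor products shows that the intersection of two covering classes is covering.

\begin{lemma}\label{descent}
If $\UU$ is covering, then $\Loc(E)\to\lim_{D\in\UU}\Loc(D)$ is an equivalence.
\end{lemma}

\begin{proof}
This is faithfully flat descent for finite \'etale schemes. Choose $D_0\in\UU$ faithfully flat. A compatible family $(\LL_D)$ gives a descent datum on $\LL_{D_0}$, hence an object $\LL\in\Loc(E)$. For any $D\in\UU$, the identification of $\LL|_D$ with $\LL_D$ descends from $D\otimes_ED_0$. Morphisms descend in the same way.
\end{proof}

\begin{example}\label{split}
Call a local system \emph{split} if it is constant on each piece of a finite partition into open and closed subsets. For $\LL\in\Loc(E)$, the integral $E$-algebras over which $\LL$ is split form a covering class. Indeed, the rank of $\LL$ is locally constant, and the scheme of bases of $\LL/p^n$ is finite \'etale and surjective over $\Spec E$. The inverse limit of these schemes is integral and faithfully flat over $\Spec E$, and it splits $\LL$.
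\end{example}

\section{Prismatic F-crystals}

We now compare crystals with Galois representations. For a prism $A$, the ring $A[1/I]^{\wedge}_p$ is a $p$-adically complete $\delta$-ring with reduction $E_A$.

\begin{definition}[{\cite[definition 3.2]{BS2}}]
The category of prismatic F-crystals in $\OO_{\prism}[1/I_{\prism}]^{\wedge}_p$-modules over $(\OO_K)_{\prism}$ is
\[
\lim_{(A,I)\in(\OO_K)_{\prism}}\EM(A[1/I]^{\wedge}_p).
\]
Thus an object $\mathcal{M}$, called an \emph{F-crystal} for short, is a family of \'etale $\varphi$-modules $\mathcal{M}(A)$ with transitive base change isomorphisms.
\end{definition}

The definition can also be phrased with locally free sheaves, as in \cite{Wu}. The two forms agree by flat descent of vector bundles (\cite[proposition 2.7]{BS2}). Apart from this translation, the topology of the site plays no role here.

For an F-crystal $\mathcal{M}$, the action of $G$ on $\Ainf$ induces an action on
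\[
V(\mathcal{M}):=\mathcal{M}(\Ainf)^{F=1}.
\]

\begin{theorem}\label{galois}
The functor $V$ is an equivalence from F-crystals to continuous representations of $G$ on finite free $\ZZ_p$-modules.
\end{theorem}

\begin{proof}
By lemma \ref{katz}, an F-crystal is the same as a compatible family $\LL=(\LL_A)$ with $\LL_A\in\Loc(E_A)$. Then $V(\LL)$ is the module of sections of $\LL_{\Ainf}$ over the algebraically closed field $\CC^{\flat}$, so it is finite free. Let $\UU_A$ be the class of integral $E_A$-algebras $D$ with $X(D)\neq\emptyset$. It is covering by corollary \ref{torsor}.

\emph{From representations to crystals.} Let $\rho:G\to\GL(T)$ be continuous. For $D\in\UU_A$, let $T_D\in\Loc(D)$ be the twist of $\underline{T}$ by $X(D)$. This means that $T_D$ comes with isomorphisms $\tau_x:\underline{T}\to T_D$, for $x\in X(D)$, such that
\begin{equation}\label{rule}
\tau_x^{-1}\tau_{xg}=\rho\circ g:\ \Spec D\longrightarrow\GL(T)\qquad\text{for all }x\in X(D),\ g\in G(D).
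\end{equation}
Since $G(D)$ acts simply transitively, such an object exists and is unique up to unique isomorphism. It is therefore compatible with all morphisms of pairs. By lemma \ref{descent}, the $T_D$ descend to a local system $\LL(T)_A$ on $E_A$.

Let $A\to A'$ be a map of prisms. The integral $E_{A'}$-algebras $D'$ that admit a morphism $(A,D)\to(A',D')$ with $D\in\UU_A$ form a covering class, as one sees from $D'=D\otimes_{E_A}E_{A'}$. Over such a $D'$ we have
\[
\LL(T)_A|_{D'}=T_D|_{D'}=T_{D'}=\LL(T)_{A'}|_{D'}.
\]
This identification does not depend on $D\to D'$, because two choices $D_1,D_2$ factor through $D_1\otimes_{E_A}D_2$. So it descends to $E_{A'}$, and these isomorphisms are transitive by construction. We obtain an F-crystal $\LL(T)$, functorial in $T$.

For the pair $(\Ainf,\CC^{\flat})$ we have $X(\CC^{\flat})=G$, and $\tau_1$ is an isomorphism $T\to V(\LL(T))$. The automorphism $g\in G$ of this pair sends $1\in X(\CC^{\flat})$ to $g$. Hence it sends $\tau_1(v)$ to $\tau_g(v)=\tau_1(\rho(g)v)$. So $V(\LL(T))\cong T$ as representations, naturally in $T$.

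\emph{From crystals to representations.} Let $\LL$ be an F-crystal, and let $\rho$ be the action of $G$ on $T=V(\LL)$. We do not yet know that $\rho$ is continuous. For each $A$, consider those $D\in\UU_A$ over which $\LL_A$ is split. They form a covering class by example \ref{split}. For such $D$ and $x\in X(D)$, the maps of prisms
\[
\Ainf\xrightarrow{\ \tilde{x}\ }W(\widehat{D}^{\circ})\longleftarrow A
\]
give an isomorphism $\underline{T}\to\LL_A|_{\widehat{D}}$. Both sides are split over $D$, so by lemma \ref{idem} it comes from a unique isomorphism
\[
\tau_x:\underline{T}\longrightarrow\LL_A|_D.
\]
The $\tau_x$ are compatible with morphisms of pairs, by uniqueness.

We claim that they satisfy (\ref{rule}). For constant $g$ this is the definition of $\rho$, since $\widetilde{xg}=\tilde{x}\circ g$. For general $g$, we may compare the two sides at a prime $\mathfrak{p}$ of $D$ after replacing $D$ by $D/\mathfrak{p}$. Then $\Spec D$ is connected and $g$ is constant, which proves the claim.

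Now take $A=\Ainf$, let $D$ be the ring of locally constant functions $G\to\CC^{\flat}$, and let $g$ be the identity map of $\Spec D=G$. Then (\ref{rule}) says that $\rho=\tau_x^{-1}\tau_{xg}$, so $\rho$ is continuous. Finally, for arbitrary $A$, (\ref{rule}) identifies $\LL_A|_D$ with $T_D$, compatibly with morphisms of pairs and of crystals. By lemma \ref{descent}, $\LL\cong\LL(V(\LL))$ naturally in $\LL$.
\end{proof}

\section{$(\varphi,\Gamma)$-modules and prismatic F-crystals}\label{last}

It remains to bring in $(\varphi,\Gamma)$-modules. From the construction of the field of norms $\mathbf{E}_K$ and of its Cohen ring $\mathbf{A}_K$ (\cite[\S 4]{Win}, \cite{Fon}), we use only the following.

\begin{enumerate}
\item[(f)] $\mathbf{A}_K$ is a $p$-adically complete, $\Gamma$-stable $\delta$-subring of $W(K_{\infty}^{\flat})$. Its reduction $\mathbf{A}_K/p=\mathbf{E}_K$ is a complete subfield of $K_{\infty}^{\flat}$ whose perfection is dense.
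\end{enumerate}

Let $\Lambda$ be either $\mathbf{A}_K$ or $W(K_{\infty}^{\flat})$. Put $E=\Lambda/p$, and let $\overline{E}$ be its algebraic closure in $\CC^{\flat}$.

\begin{definition}
A \emph{$(\varphi,\Gamma)$-module} over $\Lambda$ is an object of $\EM(\Lambda)$ with a semilinear action of $\Gamma$ commuting with $F$.
\end{definition}

As in \cite{Wu}, no continuity is imposed. Imposing it gives the same category, by remark \ref{cont}. We first deduce the Fontaine--Wintenberger isomorphism from proposition \ref{roots}.

\begin{lemma}\label{fw}
The action of $H$ on $\CC^{\flat}$ induces an isomorphism of profinite groups $H\cong\Aut(\overline{E}/E)$.
\end{lemma}

\begin{proof}
The closure $\Omega$ of $\overline{E}$ in $\CC^{\flat}$ is algebraically closed, and it contains $K_{\infty}^{\flat}$ by (f). Let $D$ be the algebraic closure of $K_{\infty}^{\flat}$ in $\Omega$. Proposition \ref{roots} and the morphism of pairs $(A_{\infty},D)\to(\Ainf,\CC^{\flat})$ give continuous $K$-algebra maps $\CC\to D^{\sharp}\to\CC$. The composite is an element of $G$, so its tilt $\CC^{\flat}\to\widehat{D}\to\CC^{\flat}$ is bijective. As $\widehat{D}$ maps into $\Omega$, we get $\Omega=\CC^{\flat}$.

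Hence $\Aut(\overline{E}/E)$ is the group of isometric automorphisms of $\CC^{\flat}$ fixing $K_{\infty}^{\flat}$. Such an automorphism acts on $\Ainf$ and fixes $A_{\infty}$, which contains a generator of $\ker\theta$. It is therefore the tilt of a unique continuous automorphism of $\CC$ fixing $K_{\infty}$, that is, of a unique element of $H$. The bijection $H\to\Aut(\overline{E}/E)$ is continuous because $H$ acts continuously on $\CC^{\flat}$, so it is a homeomorphism.
\end{proof}

\begin{proposition}\label{modules}
The functor $V(M)=(M\otimes_{\Lambda}W(\CC^{\flat}))^{F=1}$, with the diagonal action of $G$, is an equivalence from $(\varphi,\Gamma)$-modules over $\Lambda$ to continuous representations of $G$ on finite free $\ZZ_p$-modules.
\end{proposition}

\begin{proof}
By lemmas \ref{katz} and \ref{fw}, $V$ is an equivalence from $\EM(\Lambda)$ to continuous representations of $H$. Let $M\in\EM(\Lambda)$ correspond to $\rho:H\to\GL(T)$, and let $g\in G$ have image $\gamma\in\Gamma$. A $\gamma$-semilinear bijection $a:M\to M$ commuting with $F$ is an isomorphism $\gamma^*M\to M$. So by full faithfulness, $a\mapsto a\otimes g$ identifies such bijections with the elements $b\in\GL(T)$ satisfying
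\[
b\rho(h)b^{-1}=\rho(ghg^{-1})\qquad\text{for all }h\in H.
\]
We have $(a\otimes g)(a'\otimes g')=aa'\otimes gg'$ and $1\otimes h=\rho(h)$. Hence $(\varphi,\Gamma)$-module structures on $M$ correspond to extensions of $\rho$ to a homomorphism $G\to\GL(T)$. By faithfulness, a morphism commutes with $\Gamma$ exactly when its image under $V$ commutes with $G$.

It remains to see that any such extension is continuous. Let $\rho_n$ be its reduction modulo $p^n$. The group $H_0=H\cap\ker\rho_n$ is open in $H$ and normal in $G$. So the profinite group $G/H_0$ is an extension of $\Gamma$, an open subgroup of $\ZZ_p^{\times}$, by a finite group. It therefore has an open procyclic subgroup $Z$. If $m$ is the order of $\GL(T/p^n)$, then $\rho_n$ kills the open subgroup $\{z^m:z\in Z\}$.
\end{proof}

\begin{remark}\label{cont}
We have $M\subset M\otimes_{\Lambda}W(\CC^{\flat})=V(M)\otimes_{\ZZ_p}W(\CC^{\flat})$, and $G$ acts continuously on the right side for the weak topology. So the action of $\Gamma$ on $M$ is automatically continuous for the weak topology.
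\end{remark}

For an F-crystal $\mathcal{M}$, the action of $\Gamma$ on $A_{\infty}$ makes $\mathcal{M}(A_{\infty})$ a $(\varphi,\Gamma)$-module over $W(K_{\infty}^{\flat})$.

\begin{theorem}\label{phigamma}
For each F-crystal $\mathcal{M}$ there is a $(\varphi,\Gamma)$-module $M$ over $\mathbf{A}_K$ with an isomorphism of $(\varphi,\Gamma)$-modules
\[
M\otimes_{\mathbf{A}_K}W(K_{\infty}^{\flat})\cong\mathcal{M}(A_{\infty}),
\]
and these data are unique up to unique isomorphism. The functor $\mathcal{M}\mapsto M$ is an equivalence from F-crystals to $(\varphi,\Gamma)$-modules over $\mathbf{A}_K$, and $V(M)=V(\mathcal{M})$.
\end{theorem}

\begin{proof}
The map $A_{\infty}\to\Ainf$ is $G$-equivariant, so $V(\mathcal{M}(A_{\infty}))=V(\mathcal{M})$. Base change from $\mathbf{A}_K$ to $W(K_{\infty}^{\flat})$ also commutes with $V$. By theorem \ref{galois} and proposition \ref{modules}, evaluation at $A_{\infty}$ and base change are therefore both equivalences onto the category of $(\varphi,\Gamma)$-modules over $W(K_{\infty}^{\flat})$.
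\end{proof}

This completes the proof of theorem \ref{main}.

\begin{remark}
In \cite{Wu}, the module $M$ is described as the value of $\mathcal{M}$ on a prism $\mathbf{A}_K^+\subset\mathbf{A}_K$ lifting the valuation ring of $\mathbf{E}_K$. Suppose that such a prism is given, mapping $\Gamma$-equivariantly to $A_{\infty}$ by the inclusion followed by a power of $\phi^{-1}$. Then the two descriptions agree, by the crystal property and the isomorphism $F:\phi^*\cong\mathrm{id}$.

However, Pentland (\cite[appendix 2]{Wat}) has shown that $\mathbf{A}_K$ has no $\phi$-stable subring lifting the valuation ring of $\mathbf{E}_K$ when $K=\mathbb{Q}_p(p^{1/e})$ with $e\geq2$ prime to $p(p-1)$. The proof above uses no such subring, and applies to every $K$.
\end{remark}

Finally we recover Fontaine's functors. Let $\mathbf{A}\subset W(\CC^{\flat})$ be the $p$-adic completion of the maximal unramified extension of $\mathbf{A}_K$.

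\begin{corollary}\label{fontaine}
The functors $M\mapsto(M\otimes_{\mathbf{A}_K}\mathbf{A})^{F=1}$ and $T\mapsto(T\otimes_{\ZZ_p}\mathbf{A})^H$ are quasi-inverse equivalences between $(\varphi,\Gamma)$-modules over $\mathbf{A}_K$ and continuous representations of $G$ on finite free $\ZZ_p$-modules.
\end{corollary}

\begin{proof}
The field $\mathbf{A}/p$ is separably closed, so by lemma \ref{katz} the module $M\otimes_{\mathbf{A}_K}\mathbf{A}$ has an $F$-invariant basis. Thus the first functor is the equivalence $V$ of proposition \ref{modules}, and $M\otimes_{\mathbf{A}_K}\mathbf{A}=V(M)\otimes_{\ZZ_p}\mathbf{A}$. By lemma \ref{fw} we have $\mathbf{A}^H=\mathbf{A}_K$, so taking $H$-invariants recovers $M$.
\end{proof}

\end{document}
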